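# The intermediate dissipation range and the depth of the viscous dip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Frisch–Vergassola law for the intermediate dissipation range from the Navier–Stokes equations and from the Sabra shell model, assuming only inertial-range scaling. The main step is an unconditional inequality for stationary weak solutions. For $q>2$ and $1<p\le q$, the $p$-th moment of the velocity above wavenumber $k$ is at most $C(\nu k)^{p-q}$ times the structure function of order $q$ at scale $1/k$. Multifractal scaling saturates this inequality to logarithmic accuracy. We then obtain the limiting shape of the dip in the relative local exponents, which Benzi and Biferale found to deepen like $\log Re$ in the shell model. Its minimum has the finite limit $\zeta_p/(\zeta_p+p-2)$. In a stopped lognormal cascade we also compute the first correction, which is of order $(\log Re)^{-1/2}$.

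**Keywords:** Turbulence · Multifractals · Dissipation range · Shell models

## 1 Introduction

In an intermittent flow, strong fluctuations are expected to reach smaller scales than weak ones before viscosity removes them. The multifractal theory of Parisi and Frisch [1] describes this through a fluctuating dissipative scale [2]. Frisch and Vergassola [3] deduced that the inertial range is followed by an *intermediate dissipation range*, whose spectrum is fixed by the inertial exponents $\zeta_q$.

Benzi and Biferale [4] studied the effect of this range on the local exponent of the $p$-th moment relative to the second. In the Sabra shell model this exponent has a dip near the viscous scales. Their simulations show the dip deepening linearly in $\log Re$, in agreement with a multifractal ansatz. Since a shell model has no vortices, they suggested that vortices do not cause the dip in real flows either.

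Does the intermediate range follow from the equations of motion? What happens to the dip as $Re\to\infty$? Is the answer the same for the shell model and for a fluid? We address these questions for the Navier–Stokes equations

$$\partial_tu+\partial_i(u_iu)+\nabla P=\nu\Delta u+f,\qquad \nabla\cdot u=0,\qquad Re=\nu^{-1},\tag{1}$$

and for the Sabra model. Theorems 1 and 2 are inequalities that need no scaling assumption. Theorems 3 and 4 give the Frisch–Vergassola law and the limiting dip. They assume inertial-range scaling, which remains unproved for both systems, but they use no ansatz for the action of viscosity. Theorem 5 concerns a stopped cascade of the kind proposed at the end of [4].

Section 2 recalls the phenomenology and states our hypothesis. Section 3 contains the results and their proofs. Section 4 discusses what remains open.

## 2 Review of the multifractal description of the dissipative range

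In the multifractal picture, a fluctuation of size $k^{-h}$ occurs at wavenumber $k$ with probability $k^{-F(h)}$, so that $\zeta_q=\min_h[qh+F(h)]$. The order $q$ selects the exponent $h_q=\zeta_q'$. The local Reynolds number $k^{-h_q}/(\nu k)$ of this fluctuation reaches one at

$$k=Re^{\theta_q},\qquad \theta_q=\frac1{1+h_q}.\tag{2}$$

Frisch and Vergassola discard all fluctuations whose local Reynolds number is below one. For $k=Re^\theta$ with $\theta>\theta_p$, the $p$-th moment is then carried by $h=1/\theta-1$, and it is of order $k^{-ph-F(h)}$ (see also [5]).

Discarding these fluctuations is an assumption about the dynamics. It has been tested numerically in shell models [4, 6], and Mailybaev [7] related it to a conjectured hidden scale invariance. Dubrulle and Gibbon [8] and Gibbon and Vincenzi [9] compare the scale (2) with rigorous bounds on Leray solutions, taking the multifractal description of the gradients as an input.

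Two rigorous results are close to ours. The flux estimate of Constantin, E and Titi [10] (see [11] for a recent account) essentially gives the case $p=2$, $q=3$ of Theorem 1. Vasseur [12] trades integrability for derivatives along the Navier–Stokes scaling, starting from the energy dissipation. We know of no earlier derivation of the Frisch–Vergassola law from (1) or from the Sabra equations.

We use two families of moments, defined precisely in Sections 3.1 and 3.2. The first, $S_q(k)$, is the usual structure function at scale $1/k$. The second, $T_p(k)$, is the moment of the small-scale velocity. They coincide in the shell model. For a fluid they differ in the dissipative range, where increments also contain the smooth contribution of larger scales.

Consider a family of stationary solutions with $Re\to\infty$, forced in a fixed band of wavenumbers. Wavenumbers are dyadic, $k_n=2^n$. We write $A\doteq Re^{a}$ if $\ln A/\ln Re\to a$.

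> **Hypothesis (I).** There are $Q>2$ and an increasing, strictly concave $C^1$ function $\zeta$ on $[2,Q]$, with $0<\zeta_q<q$, such that
> $$S_q(k)\doteq Re^{-\theta\zeta_q}$$
> whenever $2\le q\le Q$, $0<\theta<\theta_q$ and $k\doteq Re^\theta$.

Thus each order is assumed to scale only where its dominant fluctuations have a diverging local Reynolds number. Nothing is assumed about $S_q$ beyond that range.

The map $q\mapsto\theta_q$ is continuous and strictly increasing. We denote its inverse by $m(\theta)$, and set $m(\theta)=2$ for $\theta\le\theta_2$.

## 3 Results concerning the fluctuating dissipative scale

### 3.1 Eulerian Framework

We consider (1) on $(\mathbb R/2\pi\mathbb Z)^3$. The force may be deterministic or random, including white in time, and it acts only on wavenumbers $|\xi|\le k_f$, with $k_f\ge1$. A *stationary weak solution* is a statistically stationary process whose paths are weakly continuous in $L^2$ and solve (1) in the sense of distributions (see [13] for existence). We assume no smoothness, homogeneity or isotropy.

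Brackets denote the average over space and over the ensemble, and $\|g\|_p=\langle|g|^p\rangle^{1/p}$. Set

$$S_q(k)=\sup_{|y|\le1/k}\langle|u(x+y)-u(x)|^q\rangle .$$

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Define the low-pass and high-pass fields and the high-pass moments by

$$v_n=\chi(D/k_n)u,\qquad w_n=u-v_n,\qquad T_p(k_n)=\langle|w_n|^p\rangle .$$

If $\mathcal E(k)$ is the mean square velocity in the modes $|\xi|\ge k$, then $\mathcal E(k_n)\le T_2(k_n)\le\mathcal E(k_n/2)$. So $T_2$ measures the cumulative energy spectrum.

**Theorem 1.** *Let $q>2$ and $1<p\le q$. There is a constant $C=C(p,q)$ such that every stationary weak solution, at every viscosity, satisfies*

$$T_p(k_n)\le C\,(\nu k_n)^{p-q}\,S_q(k_n)\qquad\text{for } k_n\ge8^{q+1}k_f .\tag{3}$$

In words, a low moment of the local Reynolds number $|w_n|/(\nu k_n)$ is bounded by any higher moment of the local Reynolds number built on increments. This fails for general random fields, because small values contribute more to low moments. The proof uses standard Littlewood–Paley tools [14]. We iterate them in the order of the moment.

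**Proof.** Put $\omega(k)=S_q(k)^{1/q}$, which we may assume finite. This function is nonincreasing, and the triangle inequality gives $\omega(k/\lambda)\le(1+\lambda)\omega(k)$. Both $w_n$ and $k_n^{-1}\nabla v_n$ are integrals of $u(x-y)-u(x)$ against kernels $k_n^3G(k_ny)$, with $G$ a Schwartz function. Hence

$$\|w_n\|_q+k_n^{-1}\|\nabla v_n\|_q\le C\omega(k_n).\tag{4}$$

*Step 1: the equation for one octave.* Let $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$ and $b_n=\varphi(D/k_n)u$. The spectrum of $b_n$ lies in $k_n/2\le|\xi|\le2k_n$, and $w_n=\sum_{j\ge n}b_j$.

Let $\mathbb P$ be the projection on divergence-free fields. The operator $A=\varphi(D/k_n)\mathbb P$ is convolution over $\mathbb R^3$ with a matrix kernel $K_n(y)=k_n^3K(k_ny)$, where $K$ is a Schwartz function.

Take $k_n>2k_f$, and write $v=v_{n-3}$ and $w=w_{n-3}$. Then $A$ annihilates $f$, $\nabla P$, $v$ and $\partial_i(v_iv)$, while $Aw=b_n$. Applying $A$ to (1) gives

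$$(\partial_t+v\cdot\nabla-\nu\Delta)\,b_n=-N_n,\tag{5}$$

where

$$N_n=\int\partial_iK_n(y)\,[v_i(x-y)-v_i(x)]\,w(x-y)\,dy+A(w\cdot\nabla v)+A\,\partial_i(w_iw).$$

The Fourier coefficients of $b_n$ are finite in number and locally Lipschitz in time. So (5) holds pointwise for almost every time.

Let $r>1$ and $s\le q$ satisfy $1/r=1/q+1/s$. We have $\|v(\cdot-y)-v\|_q\le|y|\,\|\nabla v\|_q$. The inequalities of Minkowski and Hölder, followed by (4), therefore give

$$\|N_n\|_r\le C\big(\|\nabla v\|_q+k_n\|w\|_q\big)\|w\|_s\le Ck_n\,\omega(k_n)\,\|w_{n-3}\|_s .\tag{6}$$

*Step 2: viscous damping.* Each Cartesian component $g$ of $b_n$ satisfies

$$-\int|g|^{r-2}g\,\Delta g\,dx\ \ge\ c_r\,k_n^2\int|g|^r\,dx,\qquad1<r<\infty .\tag{7}$$

This inequality is due to Danchin and Planchon [15]. We recall the argument, with norms taken over space only.

The left side is at least $(r-1)J$, where $J=\int_{g\ne0}|g|^{r-2}|\nabla g|^2dx$. This follows by integration by parts. For $r<2$ one first replaces $|g|^{r-2}$ by $(g^2+\epsilon)^{(r-2)/2}$ and then uses Fatou's lemma.

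For $r\ge2$, write $g=\nabla\cdot G$ with $G=\nabla\Delta^{-1}g$. Bernstein's inequality gives $\|G\|_{L^r}\le Ck_n^{-1}\|g\|_{L^r}$, and so

$$\|g\|_{L^r}^r=-(r-1)\int|g|^{r-2}\nabla g\cdot G\,dx\le Ck_n^{-1}J^{1/2}\|g\|_{L^r}^{r/2}.$$

For $r<2$, the inequalities of Bernstein and Hölder give

$$ck_n\|g\|_{L^r}\le\|\nabla g\|_{L^r}\le J^{1/2}\|g\|_{L^r}^{1-r/2}.$$

In both cases (7) follows.

*Step 3: the stationary balance.* Multiply each component of (5) by $|g|^{r-2}g$, integrate over space and a unit time interval, and take the expectation. The transport term vanishes because $\nabla\cdot v=0$. The time derivative vanishes by stationarity, since $\|b_n\|_r\le C\omega(k_n)<\infty$. By (7) and Hölder's inequality, $\nu k_n^2\|b_n\|_r\le C\|N_n\|_r$. With (6) this becomes

$$\|b_n\|_r\le C\Lambda_n\|w_{n-3}\|_s,\qquad\Lambda_n=\frac{\omega(k_n)}{\nu k_n}.$$

Let $W_r(n)=\sup_{j\ge n}\|w_j\|_r$. Since $\Lambda_j\le2^{n-j}\Lambda_n$ for $j\ge n$, summing over octaves yields

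$$W_r(n)\le C\Lambda_nW_s(n-3),\qquad \frac qr=\frac qs+1 .\tag{8}$$

*Step 4: iteration in the order.* We claim that

$$W_{q/t}(n)\le C\Lambda_n^{\,t-1}\,\omega(k_n)\qquad\text{for }1\le t<q.\tag{9}$$

For $t=1$ this follows from (4). For $t=2$ it follows from (8) with $s=q$, and this is where $q>2$ is needed. For $1<t<2$ it follows from Hölder's inequality $W_{q/t}\le W_q^{2-t}W_{q/2}^{t-1}$.

For $t>2$, (8) reduces the claim for $t$ to the claim for $t-1$, because $\omega(k_{n-3})\le C\omega(k_n)$ and $\Lambda_{n-3}\le C\Lambda_n$. Fewer than $q$ such steps are needed, so the assumption on $k_n$ keeps every octave above the forcing band.

Finally, take $t=q/p$ in (9) and raise both sides to the power $p$. This gives (3). ∎

For example, a bound $S_q(k)\le C_0k^{-\zeta_q}$ at any one order $q>2$ implies

$$\mathcal E(k)\le CC_0\,\nu^{2-q}k^{2-q-\zeta_q},$$

with no logarithmic loss. For $q=3$ and $\zeta_3=1$ this is the familiar bound $C/(\nu k^2)$. Higher orders give steeper bounds.

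### 3.2 Shell Models

The Sabra model [16] is

$$\Big(\frac d{dt}+\nu k_n^2\Big)u_n=i\big(k_{n+1}u_{n+1}^*u_{n+2}-\delta k_nu_{n-1}^*u_{n+1}+(1-\delta)k_{n-1}u_{n-1}u_{n-2}\big)+f_n .\tag{10}$$

Here $\delta$ is any real number, and $f_n=0$ for $n>n_f$, with $n_f\ge1$. For a statistically stationary solution we set $S_p(k_n)=T_p(k_n)=\langle|u_n|^p\rangle$.

**Theorem 2.** *Let $q\ge2$ and $1\le p\le q$. There is a constant $C=C(p,q,\delta)$ such that every stationary solution of (10) satisfies*

$$T_p(k_n)\le C\,(\nu k_n)^{p-q}\max_{|j-n|\le2q}S_q(k_j)\qquad\text{for }n>n_f+2q .\tag{11}$$

**Proof.** We may assume that the right side is finite. Put $\rho_n=|u_n|/(\nu k_n)$ and $M_r(n)=\langle\rho_n^r\rangle$. On an unforced shell, (10) gives, for almost every time,

$$\dot\rho_n\le\nu k_n^2\Big(-\rho_n+C\max_{|j-n|\le2}\rho_j^2\Big).$$

For $1\le r\le q-1$, multiply by $\rho_n^{r-1}$ and average. By stationarity,

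$$M_r(n)\le C\max_{|j-n|\le2}M_{r+1}(j).\tag{12}$$

If $q-1\le p\le q$, then $\rho^p\le\rho^{q-1}+\rho^q$. So (12) with $r=q-1$ bounds $M_p(n)$ by $C\max_{|j-n|\le2}M_q(j)$.

If $p<q-1$, apply (12) repeatedly until the order lies in $[q-1,q)$, and then use the previous case. Altogether there are fewer than $q$ steps, and each widens the range of shells by two on either side. Hence $M_p(n)\le C\max_{|j-n|\le2q}M_q(j)$, which is (11). ∎

Inequality (12) is a one-sided rigorous form of the balance between consecutive orders used by Yakhot and Sreenivasan [17].

### 3.3 The intermediate dissipation range

From here on the two systems are treated together. For $2\le p<Q$ and $0<\theta<\theta_Q$, define

$$\Phi_p(\theta)=\max_{p\le q\le Q}\big[\theta\zeta_q+(q-p)(\theta-1)\big].\tag{13}$$

The bracket is strictly concave in $q$, with derivative $\theta/\theta_q-1$. Its unique maximizer is therefore $\mu=\max\{p,m(\theta)\}$, and

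$$\Phi_p(\theta)=\begin{cases}\theta\zeta_p,&\theta\le\theta_p,\\[2pt] \theta\,[\zeta_m-(m-p)h_m],&\theta\ge\theta_p,\quad m=m(\theta).\end{cases}\tag{14}$$

In the second line we used $\theta h_m=1-\theta$. Since $F(h_m)=\zeta_m-mh_m$, that line equals $\theta[ph+F(h)]$ at $h=1/\theta-1$. This is the Frisch–Vergassola prediction.

**Theorem 3.** *Assume (I), for the Navier–Stokes equations or for the Sabra model. If $2\le p<Q$, $0<\theta<\theta_Q$ and $k\doteq Re^\theta$, then*

$$T_p(k)\doteq Re^{-\Phi_p(\theta)}.\tag{15}$$

*The upper bound in (15) uses only the upper bounds contained in (I).*

**Proof.** We first check that

$$T_q(k)\doteq Re^{-\theta\zeta_q}\qquad\text{for }2\le q\le Q,\quad\theta<\theta_q.\tag{16}$$

In the shell model this is (I) itself. For a fluid, the upper bound follows from (4).

For the lower bound, let $k=k_n$ and choose $k'\doteq Re^{\theta'}$ with $\theta<\theta'<\theta_q$. Splitting $u=v_n+w_n$ in the increments and using (4), we get

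$$S_q(k')^{1/q}\le C\,\frac k{k'}\,S_q(k)^{1/q}+2\,T_q(k)^{1/q}.$$

By (I), the ratio of the first term on the right to the left side is $Re^{-(\theta'-\theta)(1-\zeta_q/q)+o(1)}$. This tends to zero. Hence $T_q(k)\ge Re^{-\theta'\zeta_q-o(1)}$, and letting $\theta'\downarrow\theta$ proves (16).

This settles the case $\theta<\theta_p$. Now let $\theta\ge\theta_p$ and $m=m(\theta)$, so that $m\ge p$. Every order $q\in(m,Q]$ is still in its inertial range at $k$.

*Upper bound.* For such $q$, Theorem 1 or 2 and (I) give

$$T_p(k)\le Re^{-\theta\zeta_q-(q-p)(\theta-1)+o(1)}.$$

Letting $q\downarrow m$ gives $T_p(k)\le Re^{-\Phi_p(\theta)+o(1)}$.

*Lower bound.* Take $m<q<q'\le Q$. Hölder's inequality gives $T_q\le T_p^{\alpha}T_{q'}^{1-\alpha}$, with $\alpha=(q'-q)/(q'-p)$. Inserting (16) for the orders $q$ and $q'$, we obtain

$$\limsup_{Re\to\infty}\frac{-\ln T_p(k)}{\ln Re}\le\theta\Big[\zeta_q-(q-p)\frac{\zeta_{q'}-\zeta_q}{q'-q}\Big].$$

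Let $q'\downarrow q$ and then $q\downarrow m$. By (14), the right side tends to $\Phi_p(\theta)$. ∎

The range of scales in (I) is not longer than the conclusion requires. Suppose only that (15) holds for $p=2$ at $\theta=\theta_m$, where $2<m<Q$. Then (3) with $q=m$ gives

$$S_m(k)\ge c\,(\nu k)^{m-2}T_2(k)=k^{-\zeta_m-o(1)}.$$

In the shell model the same holds on a shell within distance $2m$. So the spectrum can obey the Frisch–Vergassola law only if $S_m$ has not dropped below its inertial power law at the cutoff (2).

Two further consequences follow from (13) and (14). First, the energy spectrum alone determines the higher exponents:

$$\zeta_q=2-q+\min_{0<\theta<\theta_Q}\frac{\Phi_2(\theta)+q-2}{\theta},\qquad2<q<Q.$$

Second, for $\theta\ge\theta_p$ the moments obey a relation that does not involve the exponents:

$$T_p(k)=(\nu k)^{p-2}\,T_2(k)\,Re^{o(1)}.$$

### 3.4 The dip in the local exponents

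Hypothesis (I) allows oscillations from one shell to the next. We therefore measure the relative exponent over a window. For $k\doteq Re^\theta$ and $k'\doteq Re^{\theta+\epsilon}$, set

$$\kappa_\epsilon(p,\theta)=\frac{\ln[T_p(k)/T_p(k')]}{\ln[T_2(k)/T_2(k')]}.$$

**Theorem 4.** *Assume (I), for either system, and let $2<p<Q$. For $0<\theta<\theta_Q$ and $m=m(\theta)$,*

$$\lim_{\epsilon\downarrow0}\lim_{Re\to\infty}\kappa_\epsilon(p,\theta)=\kappa_\infty(p,\theta)=\begin{cases}\dfrac{\zeta_p}{\zeta_2},&\theta\le\theta_2,\\[8pt] \dfrac{\zeta_p}{\zeta_m+m-2},&\theta_2\le\theta\le\theta_p,\\[8pt] \dfrac{\zeta_m+m-p}{\zeta_m+m-2},&\theta\ge\theta_p.\end{cases}\tag{17}$$

*This curve has a unique minimum, at $\theta=\theta_p$, equal to*

$$\kappa_*(p)=\frac{\zeta_p}{\zeta_p+p-2}.\tag{18}$$

*For every fixed window inside $(0,\theta_Q)$, the limit of $\kappa_\epsilon$ as $Re\to\infty$ is at least $\kappa_*(p)$.*

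**Proof.** The function (13) is a maximum of affine functions of $\theta$, and its maximizer $\mu$ is unique and continuous in $\theta$. It is therefore $C^1$, with $\Phi_p'=\zeta_\mu+\mu-p>0$.

By Theorem 3,

$$\lim_{Re\to\infty}\kappa_\epsilon(p,\theta)=\frac{\Phi_p(\theta+\epsilon)-\Phi_p(\theta)}{\Phi_2(\theta+\epsilon)-\Phi_2(\theta)}.$$

By Cauchy's mean value theorem, this is the value of $\Phi_p'/\Phi_2'$ at some point of the window. That ratio is (17).

Since $\zeta_m+m$ increases strictly with $m$, the second branch of (17) decreases and the third increases. They meet at $m=p$, where both equal (18). ∎

Under (I), then, the depth measured over such windows saturates. A deepening linear in $\log Re$ can only be a transient. If $\zeta_3=1$, the minimum at third order is exactly $1/2$, whatever the other exponents are.

As an illustration, the She–Lévêque formula $\zeta_q=q/9+2[1-(2/3)^{q/3}]$ [18] gives $\theta_2\simeq0.759$ and the following values.

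| $p$ | inertial value $\zeta_p/\zeta_2$ | position $\theta_p$ | minimum $\kappa_*(p)$ |
|---|---|---|---|
| 3 | 1.44 | 0.774 | 0.50 |
| 4 | 1.84 | 0.788 | 0.39 |
| 6 | 2.55 | 0.812 | 0.31 |

For $p=4$ the descending branch spans a factor $Re^{0.029}$ in wavenumber. It covers one octave only at $Re$ of order $10^{10}$. The limit (18) should therefore not be visible in the range $Re\le10^4$ reported in [4].

### 3.5 A stopped cascade

Benzi and Biferale ask whether a multiplicative process, stopped when the local Reynolds number reaches one, can describe the viscous crossover. We solve its simplest Eulerian version. It gives (17) without any averaging over windows, and it also gives the rate of convergence.

Let $R=\ln Re$ and $\ell=\ln k$, and let $B$ be a standard Brownian motion. The amplitude is $U(\ell)=\exp(-h_0\ell+\sigma B_\ell)$ until the first $\ell=\tau$ at which $U=\nu k$. It is zero afterwards. Set $T_q=\langle U^q\rangle$ and

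$$\zeta_q=qh_0-\tfrac12q^2\sigma^2,\qquad h_q=h_0-q\sigma^2,\qquad a_q=1+h_q .$$

Fix $p>2$ with $h_p>0$, and let $\kappa(p,\ell)=d\ln T_p/d\ln T_2$. Denote the hazard function of the standard normal law by

$$H(z)=\frac{e^{-z^2/2}}{\int_z^\infty e^{-t^2/2}\,dt}.$$

**Theorem 5.** *As $Re\to\infty$, we have $\kappa(p,\ell)=\kappa_\infty(p,\ell/R)+O(R^{-1/2})$ uniformly in $\ell>0$, where $\kappa_\infty$ is (17) evaluated with these exponents. Moreover,*

$$\inf_{\ell>0}\kappa(p,\ell)=\kappa_*+\frac{a_p^{3/2}\,\gamma}{\sigma\,(\zeta_p+p-2)}\,\frac1{\sqrt{\ln Re}}+o\Big(\frac1{\sqrt{\ln Re}}\Big),\tag{19}$$

*where $\kappa_*=\kappa_*(p)$ and $\gamma=\min_z[H(z)-\kappa_*z]>0$.*

**Proof.** Let $q\in\{2,p\}$. By Girsanov's theorem, $T_q(\ell)=e^{-\zeta_q\ell}\,\mathbf P_q(\tau>\ell)$. Under $\mathbf P_q$, the time $\tau$ is the first passage to zero of a Brownian motion started at $R$, with drift $-a_q$ and variance $\sigma^2$ per unit $\ell$. Its density is

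$$\pi_q(\ell)=\frac R{\sqrt{2\pi\sigma^2\ell^3}}\exp\Big[-\frac{(R-a_q\ell)^2}{2\sigma^2\ell}\Big].$$

Consequently

$$\kappa(p,\ell)=\frac{\zeta_p+\lambda_p(\ell)}{\zeta_2+\lambda_2(\ell)},\qquad \frac1{\lambda_q(\ell)}=\int_0^\infty\frac{\pi_q(\ell+s)}{\pi_q(\ell)}\,ds .\tag{20}$$

Put $\theta=\ell/R$ and $g_q(\theta)=(a_q^2-\theta^{-2})/(2\sigma^2)$. Then $-(\ln\pi_q)'(\ell)=g_q(\theta)+3/(2\ell)$. For $\theta\ge\theta_2/2$ and $s\ge0$ it follows that

$$g_q(\theta)\le-(\ln\pi_q)'(\ell+s)\le g_q(\theta)+C(1+s)/R.\tag{21}$$

We insert (21) into (20). We use the identity $\int_0^\infty e^{-as-bs^2/2}ds=1/[\sqrt b\,H(a/\sqrt b)]$ and the bound $H(z)\le z+1$ for $z\ge0$. With $g^+=\max(g,0)$, the result is

$$g_q^+(\theta)\le\lambda_q(\ell)\le g_q^+(\theta)+CR^{-1/2}.$$

For $\theta\le\theta_2/2$ and large $R$, the density $\pi_q$ is increasing, and hence so is $\lambda_q$. The same bounds therefore hold in that range too.

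A direct calculation gives $g_q(\theta_m)=(\zeta_m+m)-(\zeta_q+q)$. So $(\zeta_p+g_p^+)/(\zeta_2+g_2^+)$ is the function (17), which proves the first claim.

This function exceeds $\kappa_*$ by at least $c\min\{|\theta-\theta_p|,1\}$. To find the infimum it is therefore enough to consider

$$\ell=R/a_p+z/\beta,\qquad \beta=\frac{a_p^{3/2}}{\sigma\sqrt R},$$

with $z$ bounded.

The explicit formula for $\pi_p$ shows that the density of $\beta(\tau-R/a_p)$ converges locally uniformly to the standard normal density. By Scheffé's lemma its tail probabilities converge too. Hence $\lambda_p=\beta H(z)+o(\beta)$.

In the same range $g_2$ is bounded below by a positive constant, so (21) gives $\lambda_2=g_2(\theta)+O(1/R)$. Expanding $g_2$ about $\theta_p$,

$$\zeta_2+\lambda_2=\zeta_p+p-2+\beta z+O(1/R).$$

Substitution in (20) yields

$$\kappa(p,\ell)=\kappa_*+\beta\,\frac{H(z)-\kappa_*z}{\zeta_p+p-2}+o(\beta),$$

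locally uniformly in $z$. Since $H(z)>\max(z,0)$ and $0<\kappa_*<1$, the numerator has a positive minimum. This proves (19). ∎

The crossover has width of order $\sqrt{\ln Re}$ in $\ln k$. This is the width of the near-dissipation range found phenomenologically by Chevillard, Castaing and Lévêque [19].

For $\sigma^2=0.025$, $\zeta_3=1$ and $p=4$, the first two terms of (19) are approximately $0.39+1.9/\sqrt{\ln Re}$. At $Re=10^4$ the correction is larger than the limit itself.

## 4 Conclusions and Perspectives

The equations of motion prevent fluctuations with a small local Reynolds number from dominating the small-scale moments. Theorems 1 and 2 state this for all stationary solutions forced at large scales, with constants independent of viscosity. Combined with inertial-range scaling, they give the Frisch–Vergassola law with matching upper and lower bounds.

The dip reported in [4] then has the limiting shape (17) and the finite minimum (18). The same formulas hold for the shell model and for the high-pass velocity of a fluid. At this level of accuracy, the geometry of vortices can affect the dip only through the inertial exponents, which supports the interpretation of Benzi and Biferale.

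Several problems remain. Hypothesis (I) is unproved for both dynamical systems. For these systems, Theorem 4 controls slopes over windows, and slopes between adjacent shells would require finer information. The rate in (19) is established only for the stopped cascade. Finally, the proofs need the force to vanish at small scales, so they do not cover thermal noise.
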